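\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\rs}{\mathord{\upharpoonright}}
\DeclareMathOperator{\supp}{supp}

\title[Packing/Covering for polymatroids and infinite networks]{Packing/Covering for Infinite Polymatroids and the Max-Flow Min-Cut Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the real-valued counterpart of the Packing/Covering Conjecture of Bowler and Carmesin for every family of finitary polymatroids. There is no restriction on the size of the family or of the ground set. As an application we show that every network with real capacities admits a flow and a cut that are orthogonal to each other. This was conjectured by Aharoni, Berger, Georgakopoulos, Perlstein and Spr\"ussel, who proved it for countable networks. The main step is to show that the absence of obstructions survives the contraction of a sufficiently closed set of any infinite size.
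\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s proposed to carry minimax theorems over to infinite structures by keeping their complementary slackness conditions. For K\"onig's theorem this was done by Podewski and Steffens \cite{PS} in the countable case and by Aharoni \cite{Ah} in general. For Menger's theorem it was done by Aharoni and Berger \cite{AB}. Less is known about theorems that involve real capacities.

A \emph{network} is a digraph $(V,E)$ with distinct vertices $s,t$ and capacities $w\colon E\to[0,\infty)$. A \emph{flow} is a function $f$ with $0\le f\le w$ such that at each vertex other than $s$ and $t$ its sums over the ingoing and over the outgoing edges are equal in $[0,\infty]$. A \emph{cut} is given by a set $X\subseteq V$ with $s\in X$ and $t\notin X$. The flow and the cut are \emph{orthogonal} if $f=w$ on the edges leaving $X$ and $f=0$ on the edges entering $X$.

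\begin{conj}[Aharoni, Berger, Georgakopoulos, Perlstein and Spr\"ussel \cite{ABGPS}]\label{conj}
Every network admits a flow and a cut that are orthogonal.
\end{conj}

The main result of \cite{ABGPS} is the countable case. To the best of our knowledge the general case has remained open.

The same programme has a matroidal branch. Bowler and Carmesin \cite{BC} conjectured that the common ground set of a family of matroids can always be split into a part that admits a packing of spanning sets and a part that admits a covering by independent sets. Building on his work \cite{J1} on matroid intersection, Jo\'o \cite{J2} proved this for countable ground sets and matroids whose components are finitary or cofinitary. A counterexample for unrestricted matroids is given in \cite{OAI}. The preprints \cite{pre,Z} announce further results on matroids. They do not concern real capacities and we do not use them.

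The two branches meet in Edmonds' polymatroids \cite{E}. A \emph{finitary polymatroid}, or simply a \emph{polymatroid}, on $E$ is a function $\rho$ from the finite subsets of $E$ to $[0,\infty)$ such that
\begin{enumerate}[label=(\arabic*)]
\item $\rho(\varnothing)=0$;
\item $\rho(U)\le\rho(T)$ whenever $U\subseteq T$;
\item $\rho(U\cap T)+\rho(U\cup T)\le\rho(U)+\rho(T)$.
\end{enumerate}
A function $x\colon E\to[0,\infty)$ is \emph{independent} if $\sum_{e\in U}x(e)\le\rho(U)$ for every finite $U$. The pointwise maximal independent functions are the \emph{bases}. For $X\subseteq E$ we have the restriction $\rho\rs X$ and the contraction onto $X$, given by
\[ (\rho.X)(U):=\inf\{\rho(U\cup T)-\rho(T): T\subseteq E\setminus X\text{ finite}\}. \]
Let $(\rho_i:i\in\Theta)$ be polymatroids on $E$ and let $w\colon E\to[0,\infty)$. A \emph{$w$-packing} consists of bases $x_i$ of $\rho_i$ with $\sum_i x_i\le w$. A \emph{$w$-covering} consists of $\rho_i$-independent functions $x_i$ with $\sum_i x_i\ge w$. Our main results are the following.

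\begin{thm}\label{t:PC}
Let $(\rho_i:i\in\Theta)$ be any family of finitary polymatroids on any set $E$ and let $w\colon E\to[0,\infty)$. Then there is a partition $E=E_p\sqcup E_c$ such that $(\rho_i\rs E_p:i\in\Theta)$ has a $w$-packing and $(\rho_i.E_c:i\in\Theta)$ has a $w$-covering.
\end{thm}

\begin{thm}\label{t:flow}
Conjecture \ref{conj} holds for networks of every cardinality.
\end{thm}

We are not aware of an earlier proof of Theorem \ref{t:PC} even for countable $E$. We make no claim about integrality. Passing to real values does not make structural duality automatic: it fails for fractional matchings of infinite hypergraphs \cite{AH}. In our setting an augmenting path may carry only a tiny amount, so infinitely many of them are needed for a single demand, and their limit need not span what the approximations spanned. We therefore never rely on spans surviving such a limit.

Several ingredients have predecessors. Waves and the reduction to a system without waves come from the work of Aharoni, Ziv and Berger \cite{AZ,AB} and are used in \cite{J1,J2}. Small steps and transfinite sequences of small augmentations appear in \cite{ABGPS}, and augmenting paths for polymatroids in \cite{LM}. The hierarchy in Subsection \ref{ss:count} is modelled on the margin functions of Damerell and Milner \cite{DM} and Nash-Williams \cite{NW}. The idea that a recurring obstruction can be turned into a wave goes back to \cite{Ah,AB}. Our bookkeeping at singular cardinals is borrowed from Shelah \cite{S}. Apart from standard facts on finite polymatroids, the proofs are self-contained.

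Section \ref{s:not} fixes the notation. Section \ref{s:prelim} contains the tools, including the case in which only countably many demands are unsatisfied. In Section \ref{s:red} we reduce Theorem \ref{t:PC} to a key-lemma. Section \ref{s:abs} develops the absorption technique from which the key-lemma is derived in Section \ref{s:key}. Theorem \ref{t:flow} is proved in Section \ref{s:flow}.

\section{Notation and basic facts}\label{s:not}

A \emph{vector} is a function $x\colon E\to[0,\infty]$. We write $x(U):=\sum_{e\in U}x(e)$ and $|x|:=x(E)$. The vector $x\rs U$ agrees with $x$ on $U$ and vanishes elsewhere, and $\chi_e$ is the unit vector at $e$. \emph{A set $U\subseteq E$ is identified with the vector that is $\infty$ on $U$ and $0$ elsewhere}, so that expressions such as $x+U$ make sense.

Let $\rho$ be a polymatroid on $E$. The rank of a finitely supported vector $z$ is
\[ r(z):=\min\{\rho(T)+z(E\setminus T): T\subseteq E\text{ finite}\}. \]
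It is the maximum of $|y|$ over the independent $y\le z$. Moreover, $r(z+u)-r(z)$ is a non-increasing function of $z$ (see \cite{E,F}). For a finitely supported $u$ and an arbitrary vector $x$ we define the \emph{conditional rank}
\[ r(u\mid x):=\inf\{r(z+u)-r(z): z\le x\text{ finitely supported}\}. \]
We say that $x$ \emph{spans} $e$ if $r(\{e\}\mid x)=0$, and that it spans a set if it spans all its elements. The following facts are obtained from their finite versions by taking limits, and by Zorn's lemma in the last case.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $r(u\mid x)$ is non-increasing in $x$. If $x$ is the supremum of an upward directed family $(x_i)$, then $r(u\mid x)=\inf_i r(u\mid x_i)$.
\item\label{R2} For finitely supported $u,v$ we have $r(u+v\mid x)=r(u\mid x)+r(v\mid x+u)$, and hence
\[ r(u\mid x)-r(u\mid x+v)=r(v\mid x)-r(v\mid x+u). \]
\item\label{R3} $r(t\chi_e\mid x)=\min\{t,r(\{e\}\mid x)\}$. If $x$ spans $\supp z$, then $r(\,\cdot\mid x+z)=r(\,\cdot\mid x)$.
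\item\label{R4} For a vector $q$, the \emph{contraction} $(\rho/q)(U):=r(U\mid q)$ is a polymatroid with conditional rank $r(\,\cdot\mid q+\cdot\,)$. We call $x$ \emph{independent over} $q$ if it is independent in $\rho/q$. This means that $r(u\mid q)=|u|$ for all finitely supported $u\le x$. The sum $x+x'$ is independent if and only if $x$ is independent and $x'$ is independent over $x$.
\item\label{R5} For an independent $x$ the \emph{slack} $\rho(T)-x(T)$ is non-negative and submodular in $T$, and $r(U\mid x)$ is the infimum of the slacks of the finite sets $T\supseteq U$.
\item\label{R6} Every vector $x$ has a \emph{base}, that is, a maximal independent $x'\le x$. It spans every $e$ with $x'(e)<x(e)$, so it spans the same elements as $x$.
\end{enumerate}

A \emph{system} $P$ consists of a polymatroid $\rho$ on $E$, pairwise disjoint \emph{classes} $E_a\subseteq E$ for $a\in A$, and \emph{demands} $w\colon A\to[0,\infty)$. We assume $A\cap E=\varnothing$. For $B\subseteq A$ let $E_B:=\bigcup_{a\in B}E_a$ and $\overline B:=B\cup E_B$. The \emph{load} of a vector $x$ at $a$ is $x(E_a)$. The vector is \emph{admissible} if it is supported in $E_A$ and $x(E_a)\le w(a)$ for all $a$. It \emph{satisfies} $B$ if $x(E_a)=w(a)$ for all $a\in B$. We call $B$ \emph{satisfiable} if some independent vector satisfies it; that vector can be taken with support in $E_B$.

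We use three operations on systems.
\begin{itemize}
\item For a vector $q$, the system $P/q$ has polymatroid $\rho/q$ and unchanged demands.
\item For $S\subseteq E\cup A$, the system $P/S$ arises by contracting $S\cap E$ and deleting the indices in $S\cap A$. Whenever $S$ is used as a vector, it stands for $S\cap E$.
\item For an independent admissible $y$, the system $P_y$ has polymatroid $\rho/y$ and demands $w(a)-y(E_a)$.
\end{itemize}

A set $B\subseteq A$ is a \emph{wave} if some admissible vector supported in $E_B$ spans $E_B$. Such a vector is a \emph{witness}. By \ref{R6} there is an independent witness. The system is \emph{loose} if $\varnothing$ is its only wave. It is \emph{promising} if there is a satisfiable $B_0\subseteq A$ for which $P/\overline{B_0}$ is loose. Deleting indices or lowering demands keeps a system loose.

\section{Preliminary lemmas and preparation}\label{s:prelim}

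\subsection{Conditional rank}

The following observation is immediate from \ref{R3} and \ref{R4}.

\begin{obs}[splicing]\label{o:splice}
Suppose that $x$ is independent and $x\rs U$ spans $U$. Then $x\rs(E\setminus U)$ is independent over $U$. Hence $z+x\rs(E\setminus U)$ is independent for every independent $z$ supported in $U$.
\end{obs}

A vector $v$ is \emph{skew to $Y$ over $q$} if $r(F\mid q+v)=r(F\mid q)$ for all finite $F\subseteq Y$.

\begin{lem}\label{l:skew}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{sa} If $v$ is skew to $Y$ over $q$, and $v'+u\le v$ with $u$ finitely supported, then $r(u\mid q+v'+Y)=r(u\mid q+v')$.
\item\label{sb} If $v$ is independent over $Y$ and $\supp q\subseteq Y$, then $v$ is skew to $Y$ over $q$.
\item\label{sc} If $x$ is independent, $y$ is finitely supported and $x'$ is a base of $x$ in $\rho/y$, then $|x-x'|\le|y|$.
\end{enumerate}
\end{lem}
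\begin{proof}
\ref{sa} For finite $F\subseteq Y$, both $r(F\mid q+v')$ and $r(F\mid q+v'+u)$ equal $r(F\mid q)$. By \ref{R2} we get $r(u\mid q+v'+F)=r(u\mid q+v')$. Now apply \ref{R1}.

\ref{sb} For finitely supported $u\le v$ and finite $F\subseteq Y$ we have $r(u\mid q)=|u|=r(u\mid q+F)$. Apply \ref{R2} and \ref{R1}.

\ref{sc} For finitely supported $u\le x-x'$ we have $r(u\mid x')=|u|$ and $r(u\mid x'+y)=0$. Hence $|u|\le r(y\mid x')\le|y|$ by \ref{R2}.
\end{proof}

Let $x$ be independent and admissible. A set $S\subseteq E\cup A$ is \emph{$x$-closed} if
\begin{itemize}
\item $a\in S$ whenever $E_a$ meets $S$,
\item $E_a\cap\supp x\subseteq S$ whenever $a\in S$, and
\item $x\rs(E\setminus S)$ is independent over $S$.
\end{itemize}

\begin{lem}\label{l:closed}
The union of a chain of $x$-closed sets is $x$-closed. Every $T\subseteq E\cup A$ lies in an $x$-closed set of size at most $|T|+\aleph_0$.
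\end{lem}
\begin{proof}
The first statement follows from \ref{R1}. For the second, note that $E_a\cap\supp x$ is countable, and that for each finite $F$ there is a countable $U$ with $r(F\mid x\rs U)=r(F\mid x)$. In $\omega$ steps we obtain $S\supseteq T$ which has the first two properties and contains such a $U$ for each finite $F\subseteq S\cap E$. Then $x\rs(E\setminus S)$ is skew to $S\cap E$ over $x\rs S$. The third property follows from Lemma \ref{l:skew}\ref{sa}.
\end{proof}

\subsection{Waves}

\begin{lem}\label{l:waves}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Any union of waves is a wave. If $K$ is the largest wave, then $P/\overline K$ is loose.
\item If $B$ is a wave of $P$, then $B\setminus C$ is a wave of $(P/q)/\overline C$ for every vector $q$ and every $C\subseteq A$. In particular, $P$ is loose if $P/q$ is, and every wave of a promising system is satisfiable.
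\end{enumerate}
\end{lem}
\begin{proof}
Well-order the given waves, and on each class use the witness of the first wave that contains its index. By transfinite induction and \ref{R3} this vector witnesses the union. In the same way, the union of $K$ and a wave of $P/\overline K$ is a wave. For (b), restrict the witness to $E_{B\setminus C}$. If $P/\overline{B_0}$ is loose, then (b) shows that every wave of $P$ is contained in $B_0$.
\end{proof}

\subsection{Augmenting paths}

Let $x$ be independent and suppose that it spans $e$. For $f\ne e$ let $\gamma(e,f)$ be the infimum of the slacks of the finite sets that contain $e$ and avoid $f$. We write $e\to f$ if $\gamma(e,f)>0$. Deleting $f$ from sets of small slack shows that $\gamma(e,f)\le x(f)$.

\begin{lem}\label{l:arcs}
Let $x$ be independent and let it span $e$.
\begin{enumerate}[label=(\alph*)]
\item\label{aa} If $T$ contains $e$ and every $f$ with $e\to f$, then $x\rs T$ spans $e$.
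\item\label{ab} If $0<t\le\gamma(e,f)$, then $x':=x+t\chi_e-t\chi_f$ is independent and spans the same elements as $x$. For $T$ as in \ref{aa}, the vector $x'\rs T$ spans $f$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{aa} Take $U\ni e$ with slack less than $\eta$. For each $f\in U\setminus T$ take $U_f\ni e$ that avoids $f$ and has slack less than $\eta/|U|$. By \ref{R5}, the intersection of all these sets is a subset of $T$ with slack less than $2\eta$.

\ref{ab} Independence follows from the definition of $\gamma$. A set $U\ni e$ with slack less than $t$ contains $f$, so it has the same slack with respect to $x'$. By \ref{aa} there are such sets inside $T$ with arbitrarily small slack. Thus $x'\rs T$ spans $f$. Since $x$ spans $e$ and $x'$ spans $f$, the two vectors span the same elements by \ref{R3}.
\end{proof}

\begin{lem}[augmentation]\label{l:aug}
Let $x$ be independent, supported in $E_A$, with finite loads. Let $A^+$ (the \emph{sources}) and $A^-$ (the \emph{sinks}) be disjoint subsets of $A$, and let $g\colon A^+\to[0,\infty)$ have finite sum. Then there are an independent $x'$ supported in $E_A$ and a set $R\subseteq A\setminus A^-$ with the following properties.
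\begin{enumerate}[label=(\roman*)]
\item The load at each source $a$ increases by an amount between $0$ and $g(a)$. The loads at sinks do not increase, and their total decrease is at most the total increase at the sources. All other loads are unchanged.
\item $R$ contains every source $a$ whose load increases by less than $g(a)$.
\item $x'\rs E_R$ spans $E_R$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a source \emph{open} as long as its load has increased by less than $g(a)$. An \emph{augmenting path} consists of distinct indices $a_0,\dots,a_k$ with $a_0$ open, together with elements $e_i\in E_{a_i}$ and $f_{i+1}\in E_{a_{i+1}}$ such that $e_i\to f_{i+1}$ for $i<k$. In addition we require that either $a_k$ is a sink, or an unspanned $e_k\in E_{a_k}$ is given.

For small $t>0$, adding $t(\sum_i\chi_{e_i}-\sum_i\chi_{f_i})$ preserves independence. Indeed, if $t$ is small enough, a set of slack less than $(k+1)t$ avoids $e_k$ and contains $f_{i+1}$ whenever it contains $e_i$, so the sum over it does not grow. The sum over any other set grows by at most $(k+1)t$.

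Perform such augmentations transfinitely, respecting the bounds $g$. The amounts $t$ have a finite sum, so the process has countable length. A step changes the vector on each class by at most $2t$ in the $\ell_1$-norm. Hence the vectors and their loads converge at limit stages, and the limits are independent.

Let $x'$ be the final vector. Let $R$ consist of the indices reachable from an open source, where we may move from $a$ to $b$ if $e\to f$ for some $e\in E_a$ and $f\in E_b$. Since there is no augmenting path, $R$ contains no sink and $x'$ spans $E_R$. Lemma \ref{l:arcs}\ref{aa} gives (iii).
\end{proof}

\begin{cor}\label{c:one}
In a loose system, if $B$ is satisfiable and $a\in A$, then $B\cup\{a\}$ is satisfiable.
\end{cor}
\begin{proof}
We may assume $a\notin B$. Apply Lemma \ref{l:aug} with the single source $a$ and $g(a)=w(a)$. The set $R$ is a wave, so it is empty.
\end{proof}

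\subsection{Countably many unsatisfied demands}\label{ss:count}

\begin{prop}\label{p:count}
If $P$ is loose and $A\setminus D$ is satisfiable for some countable $D$, then $A$ is satisfiable.
\end{prop}
\begin{proof}
Let $x_0$ be an independent admissible vector that satisfies $A\setminus D$. For a satisfiable $B$ and $a\notin B$, the \emph{room of $a$ over $B$} is the supremum of $x(E_a)$ over the independent $x$ that satisfy $B$.

Let $\mathcal B$ be a non-empty chain of satisfiable sets. Call a finitely supported independent admissible $y$ \emph{safe} if every member of $\mathcal B$ is satisfiable in $P_y$. Call $a$ \emph{tame} if for every safe $y$ there is a $z$ supported in $E_a$ such that $y+z$ is safe and $|z|\ge(w(a)-y(E_a))/4$.

\begin{claim}\label{cl:1}
Every set $C$ of tame indices is satisfiable.
\end{claim}
\begin{proof}
Build safe vectors $0=y_0\le y_1\le\cdots$ and countable $x_0$-closed sets $D\subseteq S_0\subseteq S_1\subseteq\cdots$ with $\supp y_n\subseteq S_n$. Arrange that the tameness of each $a\in C\cap S$ is used infinitely often, where $S:=\bigcup_n S_n$. Then $y:=\sup_n y_n$ is independent, is supported in $S$ and satisfies $C\cap S$. The vector $y+x_0\rs(E\setminus S)$ is independent and satisfies $C$.
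\end{proof}

\begin{claim}\label{cl:2}
If $a\in\bigcup\mathcal B$ has finite room over some $B^0\in\mathcal B$ with $a\notin B^0$, then $a$ is tame.
\end{claim}
\begin{proof}
Let $y$ be safe. We work in $P_y$, where $a$ has demand $m$, and we may assume $m>0$. The room $M$ of $a$ over $B^0$ is finite in $P_y$ as well. Choose a finite $F\subseteq E_a$ and an independent $x^0$ supported in $E_{B^0}\cup F$ that satisfies $B^0$ and has $x^0(F)>M-m/2$. Put $G:=E_a\setminus F$.

Let $a\in B\in\mathcal B$, and let $x$ be independent, supported in $E_B$ and satisfy $B$. Split $E_a$ into the two classes $F$ and $G$. Apply Lemma \ref{l:aug} with the source $F$, which may grow by $m-x(F)$, and the sink $G$. We obtain $x'$ with $x'(F)\le m\le x'(F)+x'(G)$. Suppose that $x'(F)<m$. Then $F$ belongs to $R$ and $G$ does not. Replace $x'$ by $x^0$ on the classes in $R$. By Observation \ref{o:splice} the result is independent. It satisfies $B^0$, so $x^0(F)+x'(G)\le M$. Thus $x'(G)<m/2$, and in either case $x'(F)\ge m/2$.

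Let $Q_B$ be the set of those $z$ supported in $F$ for which $y+z$ is independent and admissible and $B$ is satisfiable in $P_{y+z}$. We have just seen that $Q_B$ contains a vector of total mass at least $m/2$, namely $x'\rs F$. The sets $Q_B$ are bounded and downward closed, and they decrease as $B$ grows. By compactness, some $z$ with $|z|\ge m/2$ lies in the closure of all of them. Then $z/2$ lies in all of them.
\end{proof}

\begin{claim}\label{cl:3}
If $\mathcal B=\{B\}$, and $a\in B$ or $a$ has infinite room over $B$, then $a$ is tame.
\end{claim}
\begin{proof}
Let $y$ be safe and $m:=w(a)-y(E_a)$. It suffices to find a vector that is independent over $y$, satisfies $B$ in $P_y$ and has load at least $m$ at $a$, since a suitable finitely supported part of it serves as $z$. For $a\in B$ this is the safety of $y$.

Otherwise take a $\rho$-independent $x$ supported in $E_B\cup E_a$ whose loads on $B$ are the demands of $P_y$ and for which $m+|y|\le x(E_a)<\infty$. Let $\tilde x$ be a base of $x$ in $\rho/y$. Apply Lemma \ref{l:aug} to $\tilde x$ in $\rho/y$, with the sink $a$, the sources $b\in B$ and $g(b):=(x-\tilde x)(E_b)$. By Lemma \ref{l:skew}\ref{sc} the resulting load at $a$ is at least $m$. On $E_R$, replace the resulting vector by an independent vector that satisfies $B$ in $P_y$. Observation \ref{o:splice} finishes the proof.
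\end{proof}

Put $B_0:=\varnothing$. Obtain $B_{\beta+1}$ from $B_\beta$ by adding an index that has finite room over $B_\beta$, as long as there is one, and take unions at limits. Every $B_\beta$ is satisfiable. At successors this is Corollary \ref{c:one}. At a limit $\beta$ it follows from Claims \ref{cl:1} and \ref{cl:2} applied to $\{B_\alpha:\alpha<\beta\}$. For the last set $B_\beta$, Claims \ref{cl:1} and \ref{cl:3} applied to $\{B_\beta\}$ show that $A$ is satisfiable.
\end{proof}

\section{Reductions}\label{s:red}

\subsection{Reduction to loose systems}

\begin{thm}\label{t:loose}
In every loose system, $A$ is satisfiable.
\end{thm}

\begin{cor}\label{c:rado}
Every system has an independent admissible $x$ and a set $B\subseteq A$ such that $x\rs E_B$ spans $E_B$ and $x$ satisfies $A\setminus B$.
\end{cor}
\begin{proof}
Let $B$ be the largest wave. Add to an independent witness of $B$ the vector that Theorem \ref{t:loose} provides for $P/\overline B$.
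\end{proof}

\begin{proof}[Proof of Theorem \ref{t:PC} from Corollary \ref{c:rado}]
As in \cite{BC}, take the direct sum of the $\rho_i$ on $E\times\Theta$, with the class $\{e\}\times\Theta$ and the demand $w(e)$ for each $e\in E$. Put $E_p:=B$ and $x_i(e):=x(e,i)$. The vectors $x_i\rs E_p$ form a $w$-packing. By Observation \ref{o:splice}, $x_i\rs E_c$ is independent in $\rho_i.E_c$, so these vectors form a $w$-covering.
\end{proof}

\subsection{Reduction to a key-lemma}

\begin{lem}[key-lemma]\label{l:key}
Let $P$ be promising and let $\kappa$ be an uncountable regular cardinal. Then there are a non-empty partially ordered set $Q(\kappa)$ and an increasing map $c\mapsto S_c$ from it to the subsets of $E\cup A$ of size less than $\kappa$, such that
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} for each $c$ and each $T\subseteq E\cup A$ with $|T|<\kappa$ there is a $c'\ge c$ with $T\subseteq S_{c'}$;
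\item\label{K2} every non-empty increasing sequence $(c_i)$ of length less than $\kappa$ has an upper bound $c$ with $S_c=\bigcup_iS_{c_i}$;
\item\label{K3} $P/S_c$ is promising for every $c$.
\end{enumerate}
\end{lem}

In the rest of this section we assume the key-lemma and prove Theorem \ref{t:loose}. For $Y\subseteq E$ let $K(Y)$ be the largest wave of $P/Y$. It grows with $Y$.

\begin{lem}\label{l:F}
If $P$ is loose and $Y\subseteq E$ is countable, then $K(Y)$ is satisfiable in $P$.
\end{lem}
\begin{proof}
Let $z$ witness $K(Y)$. An $\omega$-sequence in $Q(\aleph_1)$ gives a countable $S\supseteq Y$ such that $P/S$ is promising and $E_a\cap\supp z\subseteq S$ for all $a\in S$. Then $K(Y)\setminus S$ is a wave of $P/S$, so it is satisfiable by Lemma \ref{l:waves}. Apply Proposition \ref{p:count} to the system with index set $K(Y)$.
\end{proof}

\begin{lem}\label{l:step}
If $P$ is promising and $a\in A$, then there is a finitely supported independent admissible $y$, supported in $E_a$, such that $|y|\ge w(a)/2$ and $P_y$ is promising.
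\end{lem}
\begin{proof}
Let $B_0$ be satisfiable with $P/\overline{B_0}$ loose. If $a\in B_0$, we can take for $y$ a part of an independent vector that satisfies $B_0$. Otherwise any $y$ that works for $P/\overline{B_0}$ works for $P$. So we may assume that $P$ is loose. If $a\in K(Y)$ for a countable $Y$, then by Lemmas \ref{l:F} and \ref{l:waves} we may use $K(Y)$ as $B_0$, and we are in the first case. So assume that $a$ lies in no such $K(Y)$.

Call a finitely supported independent admissible $y$ on $E_a$ \emph{good} if $K:=K(\supp y)$ is satisfiable in $P/y$. Then $P_y$ is promising, because $(P/\supp y)/\overline K$ is loose. Moreover, $K(Y)$ is then satisfiable in $P/y$ for every countable $Y\supseteq\supp y$. To see this, apply Lemma \ref{l:F} to the loose system just mentioned, in which $K(Y)\setminus K$ becomes a wave after contracting $Y$. Good vectors are closed downwards.

Consider the admissible $y$ on $E_a$ such that $\theta y\rs F$ is good for all finite $F$ and all $0\le\theta<1$. By Zorn's lemma there is a maximal such $y$. It is enough to show that $|y|=w(a)$. Suppose that $|y|<w(a)$.

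Fix $f\in E_a$, and put $Y:=\supp y\cup\{f\}$ and $K:=K(Y)$. Consider the classes $E_b$ for $b\in K$ together with the singleton classes $\{h\}$ for $h\in Y$. Start from an independent vector on $E_K$ that satisfies $K$. Apply Lemma \ref{l:aug} with the singletons as sources, where $\{h\}$ may grow by $y(h)$. Let $x'$ be the result and let $U$ be the union of the classes in $R$. Then $x'\le y$ on $Y$, with equality outside $U$.

If $f\notin U$, apply Lemma \ref{l:aug} again, now to $x'\rs(E\setminus U)$ in $\rho/U$, with the single source $\{f\}$, which may grow by $w(a)-|y|$. Suppose that it grows by some $\varepsilon>0$. For $\theta<1$ and finite $F$, there is an independent vector that satisfies $K$ and equals $\theta y\rs F$ on $E_a$. Use this vector on $U$, and the result of the second augmentation outside $U$. The vector obtained shows that $\theta(y+\varepsilon\chi_f)\rs F$ is good. This contradicts the maximality of $y$. So the source does not grow, and it belongs to the set $R$ of the second augmentation.

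In both cases the sets $R$ give us a $B_f\subseteq K$ and an admissible vector on $E_{B_f}$ which together with $y$ spans $E_{B_f}\cup\{f\}$. The union $B$ of the sets $B_f$ for $f\in E_a$ is a wave of $P/y$ that avoids $a$. If $z$ witnesses it, then $z+y$ spans $E_B\cup E_a$. Hence $B\cup\{a\}$ is a wave of $P$, a contradiction.
\end{proof}

\subsection{The induction}

A set $S\subseteq E\cup A$ is a \emph{block} of $P$ if $P/S$ is promising and $S\cap A$ is satisfied by an independent vector supported in $S$. Theorem \ref{t:loose} is the case $T=A$ of the next statement.

\begin{prop}
Let $P$ be promising and let $\lambda$ be an infinite cardinal. Every $T\subseteq E\cup A$ with $|T|\le\lambda$ lies in a block of size at most $\lambda$.
\end{prop}
\begin{proof}
We use induction on $\lambda$, for all $P$ simultaneously.

\emph{The case $\lambda=\aleph_0$.} Build $c_0\le c_1\le\cdots$ in $Q(\aleph_1)$ and finitely supported $0=y_0\le y_1\le\cdots$ such that $T\cup\supp y_n\subseteq S_{c_n}$ and $P_{y_n}$ is promising. Obtain $y_{n+1}-y_n$ by applying Lemma \ref{l:step} to $P_{y_n}$, and treat each index in $S:=\bigcup_nS_{c_n}$ infinitely often. Then $\sup_n y_n$ satisfies $S\cap A$, and $P/S$ is promising by \ref{K2} and \ref{K3}.

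Now let $\lambda$ be uncountable and $\theta:=\operatorname{cf}\lambda$. We build a continuous increasing sequence of blocks $(S_i:i\le\theta)$ with $S_0=\varnothing$ and $|S_i|<\lambda$ for $i<\theta$. At step $i$ we specify a set $T_i$ of size less than $\lambda$. We then obtain $S_{i+1}$ by adding to $S_i$ a block of $P/S_i$ that contains $T_i\setminus S_i$ and has size at most $|T_i|+\aleph_0$. The vector belonging to this block is independent over $S_i$, so the sum of all these vectors is independent. It remains to choose the $T_i$ so that $T\subseteq S_\theta$ and $P/S_\delta$ is promising for each limit $\delta\le\theta$.

\emph{The case of regular $\lambda$.} Along with the blocks, choose increasing sequences $(c_i)$ in $Q(\lambda)$ and $(d_i)$ in $Q(\lambda^+)$ with $S_i\subseteq S_{c_i}$ and $S_i\cup T\subseteq S_{d_i}$. Enumerate each $S_{d_i}$ in order type at most $\lambda$. Let $T_i$ consist of $S_{c_i}$ and the first $i$ elements of each $S_{d_j}$ with $j\le i$. Then $S_\delta=\bigcup_{i<\delta}S_{c_i}$ for limit $\delta<\lambda$, and $S_\lambda=\bigcup_{i<\lambda}S_{d_i}$.

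\emph{The case of singular $\lambda$.} Fix a continuous strictly increasing sequence of cardinals $(\lambda_i:i\le\theta)$ with $\lambda_0\ge\theta$ and $\lambda_\theta=\lambda$. We keep $|S_i|\le\lambda_i$. For each limit $\delta\le\theta$ choose an increasing sequence $(d^\delta_i:i<\delta)$ in $Q(\lambda_\delta^+)$ with $S_i\subseteq S_{d_i^\delta}$, and let $T\subseteq S_{d_0^\theta}$. Enumerate each $S_{d_i^\delta}$ in order type at most $\lambda_\delta$. Let $T_i$ consist of the first $\lambda_i$ elements of each $S_{d_j^\delta}$ with $j\le i<\delta$. Then $|T_i|\le\lambda_i$ and $S_\delta=\bigcup_{i<\delta}S_{d_i^\delta}$.

In both cases \ref{K2} and \ref{K3} show that $P/S_\delta$ is promising.
\end{proof}

\section{Absorbing small sets}\label{s:abs}

From now on $P$ is promising and $\kappa$ is an uncountable regular cardinal. A set is \emph{small} if its size is less than $\kappa$. Fix $B_0\subseteq A$ and an independent $x^*$ supported in $E_{B_0}$ such that $x^*$ satisfies $B_0$ and $P':=P/\overline{B_0}$ is loose. \emph{Unless stated otherwise, ranks, spans and independence now refer to $P'$.} Being $x^*$-closed refers to $P$.

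We shall study waves that arise when a small set is contracted. If such a wave leaves a demand unsatisfied, the unused amount can be moved through the wave and used to span a part of the small set. The aim is to repeat this until the contraction is no longer needed, which is impossible in a loose system.

\subsection{Conditions}

A \emph{condition} is a triple $c=(S,B,x)$ such that
\begin{itemize}
\item $S\subseteq E\cup A$ is small and $x^*$-closed, and $B\subseteq A\setminus(B_0\cup S)$;
\item $x$ is admissible, supported in $E_B$ and independent over $S$;
\item $x+S$ spans $E_B$.
\end{itemize}
We write $S_c,B_c,x_c$ for its components. We let $(S,B,x)\le(S',B',x')$ if
\[ S\subseteq S',\qquad B\setminus S'\subseteq B',\qquad x'=x\text{ on }E_{B\setminus S'},\qquad E_{B\cap S'}\cap\supp x\subseteq S'. \]
This is a partial order, and $(\varnothing,\varnothing,0)$ is a condition. If $c\le c'$, then $x_c\rs(E\setminus S_{c'})\le x_{c'}$, so this part of $x_c$ is independent over $S_{c'}$.

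\begin{lem}\label{l:cond}
The conditions satisfy \ref{K1} and \ref{K2}.
\end{lem}
\begin{proof}
Let $(S,B,x)$ and a small $T$ be given. Alternating applications of Lemma \ref{l:closed} give a small $x^*$-closed $S'\supseteq S\cup T$ such that $S'\setminus(S\cup B_0)$ is $x$-closed in $P'/S$. Then $(S',B\setminus S',x\rs E_{B\setminus S'})$ is as required in \ref{K1}.

For an increasing sequence $(S_i,B_i,x_i)$ let $S:=\bigcup_iS_i$ and $B:=\bigcup_iB_i\setminus S$. On a class with index in $B$ the vectors $x_i$ eventually agree; let $x$ be their eventual value. Each finitely supported part of $x$ is independent over all the $S_i$, hence over $S$. Since $x_i\le x+S$, the vector $x+S$ spans $E_B$. So $(S,B,x)$ is the desired upper bound.
\end{proof}

\subsection{Variants and offers}

Let $c=(S,B,x)$ be a condition. A \emph{shift} replaces a vector $x'$ by $x'+t\chi_e-t\chi_f$, where $e\in E_a$ for some $a\in B$ and
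\[ 0<t\le\min\{\gamma(e,f),\ w(a)-x'(E_a)\}. \]
Here $\gamma$ is computed for $x'$ in $P'/S$. A \emph{variant} of $c$ is a vector obtained from $x$ by a specified finite sequence of shifts. Its \emph{trace} is the set of the elements $e,f$ that occur in these shifts. By Lemma \ref{l:arcs}\ref{ab}, every variant is an independent witness of the wave $B$ in $P'/S$.

Let $R(c)$ be the set of those $a\in B$ that some variant does not satisfy. Note that all traces lie in $E_{R(c)}$.

\begin{lem}\label{l:variant}
Let $R:=R(c)$.
\begin{enumerate}[label=(\alph*)]
\item\label{va} If the variant $x'$ does not satisfy $a\in B$, then $x'\rs E_R+S$ spans $E_a$.
\item\label{vb} If the shift $x''=x'+t\chi_e-t\chi_f$ is applied to a variant $x'$, then $x''\rs E_R+S$ spans $f$.
\item\label{vc} $x\rs E_R+S$ spans $E_R$.
\end{enumerate}
\end{lem}
\begin{proof}
If $x'$ does not satisfy $a$, and $e\in E_a$ and $e\to f$, then a shift is possible, so $f\in E_R$. Hence \ref{va} and \ref{vb} follow from Lemma \ref{l:arcs} with $T=E_R$. They show that a shift does not change the set spanned by $x'\rs E_R+S$. Thus \ref{va} implies \ref{vc}.
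\end{proof}

An \emph{offer} of $c$ is an admissible vector $z=(x'+t\chi_e)\rs E_{R(c)}$, where $x'$ is a variant, $t\ge0$ and $e\in E_{R(c)}$. Its trace is the trace of $x'$, together with $e$ if $t>0$. An offer need not be independent.

A \emph{step} is a triple $(c,z,c')$ such that $c\le c'$ and $z$ is an offer of $c$ whose trace lies in $S_{c'}$. The \emph{contribution} of the step is $z\rs S_{c'}$. This is the restriction of $z$ to the classes with index in $R(c)\cap S_{c'}$. A sequence of steps $(c_j,z_j,c_j')$ is \emph{increasing} if $c_j'\le c_k$ whenever $j<k$. The contributions of an increasing sequence live on pairwise different classes.

For a family $\mathcal C$ of conditions, a condition $c$ and a finite $F\subseteq E$, put
\[ \mu^{\mathcal C}_c(F):=\inf r(F\mid u_1+\dots+u_n). \]
The infimum is taken over all finite increasing sequences of steps $(c_j,z_j,c_j')$ with $c\le c_j\in\mathcal C$, where $u_j$ denotes the contribution of the $j$th step and $n=0$ is allowed. This number does not decrease when $c$ grows or when $\mathcal C$ shrinks. We say that $c$ is \emph{settled for} $\mathcal C$ if $\mu^{\mathcal C}_{c'}(F)=\mu^{\mathcal C}_c(F)$ for all $c'\ge c$ and all finite $F\subseteq S_c\cap E$.

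\subsection{The absorption argument}

\begin{prop}\label{p:abs}
If every member of $\mathcal C$ is settled for $\mathcal C$, then $R(c)=\varnothing$ for every $c\in\mathcal C$.
\end{prop}
\begin{proof}
Suppose that $c_0\in\mathcal C$ and $R(c_0)\ne\varnothing$. We construct a non-empty wave of $P'$. Write $\mu$ for $\mu^{\mathcal C}$.

We build conditions $c_0=d_0\le d_1\le\cdots$ and a well-ordered increasing sequence of steps $(c_j,z_j,c_j')$ with $c_j\in\mathcal C$. The sequence is divided into rounds $n<\omega$. Round $n$ consists of a small set of steps, all lying between $d_n$ and $d_{n+1}$. The very first step is $(c_0,x_{c_0}\rs E_{R(c_0)},c_0)$. Let $R_n$ be the union of the sets $R(c_j)$ over the steps in the rounds up to $n$. We require the following for all finite $F\subseteq S_{d_n}\cap E$.
\begin{enumerate}[label=(\roman*)]
\item\label{i1} For each $\varepsilon>0$ there are a $d\ge d_n$ and finitely many steps in round $n$ whose contributions have a sum $u$ with $r(F\mid u)\le\mu_d(F)+\varepsilon$.
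\item\label{i2} $r(F\mid E_{R_n}\cap S_{d_{n+1}})=r(F\mid E_{R_n})$.
\item\label{i3} For each step $j$ in the rounds up to $n$ and each $a\in R(c_j)\cap S_{d_n}$, some variant of $c_j$ with trace in $S_{d_{n+1}}$ does not satisfy $a$.
\end{enumerate}
For \ref{i1} we run through the small set of pairs $(F,1/k)$. Each time we use the definition of $\mu_d(F)$, where $d$ is an upper bound of everything constructed so far. Requirements \ref{i2} and \ref{i3} only ask us to put a small set into $S_{d_{n+1}}$. So Lemma \ref{l:cond} makes the construction possible.

Let $S_\infty:=\bigcup_nS_{d_n}$ and $R:=\bigcup_nR_n$. Let $u_j$ be the contribution of step $j$, and let $q_n$ be the sum of the contributions in the rounds from $n$ on. Note that $q_n$ vanishes on $S_{d_n}$.

\begin{claim}\label{cl:abs}
Let $c=c_j$ for some step $j$, and let $c\le d\le d_n$. For a vector $p$ write $\overline p:=p\rs(E_{R(c)}\cap S_d)$. Let $x'$ be a variant of $c$ with trace in $S_d$. Then $\overline{x_c}+q_n$ and $\overline{x'}+q_n$ span the same elements. These include the trace of $x'$, and $E_a\cap S_d$ for every $a\in B_c$ that $x'$ does not satisfy.
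\end{claim}
\begin{proof}
Let $z$ be any offer of $c$ with trace in $S_d$, and let $F\subseteq S_c\cap E$ be finite. The step $(c,z,d)$, followed by finitely many steps from the rounds from $n$ on, is one of the sequences in the definition of $\mu_c(F)$. Therefore
\[ \mu_c(F)\le r(F\mid\overline z+q_n)\le r(F\mid q_n)\le\mu_c(F). \]
The last inequality holds by \ref{i1}, because $c$ is settled. Thus
\begin{equation}\label{e:skew}
\overline z\text{ is skew to }S_c\cap E\text{ over }q_n.
\end{equation}

Suppose that $x'$ does not satisfy $a$, and let $e\in E_a\cap S_d$. By Lemma \ref{l:variant}\ref{va}, $x'\rs E_{R(c)}+S_c$ spans $e$. Outside $S_d$ the vector $x'$ agrees with $x_c$, so it is independent over $S_d$ there. By Lemma \ref{l:skew}\ref{sb}, already $\overline{x'}+S_c$ spans $e$. For small $t>0$, the vector $z:=(x'+t\chi_e)\rs E_{R(c)}$ is an offer with $\overline z=\overline{x'}+t\chi_e$. Now \eqref{e:skew} and Lemma \ref{l:skew}\ref{sa} give
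\[ r(t\chi_e\mid q_n+\overline{x'})=r(t\chi_e\mid q_n+\overline{x'}+S_c)=0. \]
Hence $\overline{x'}+q_n$ spans $e$.

Next let $x''=x'+t\chi_e-t\chi_f$ be a shift with $e,f\in S_d$. The offer $z$ formed with this $t$ also satisfies $\overline z=\overline{x''}+t\chi_f$. The same argument, starting from Lemma \ref{l:variant}\ref{vb}, shows that $\overline{x''}+q_n$ spans $f$. As $\overline{x'}+q_n$ spans $e$, these two vectors span the same elements, including $e$ and $f$. The claim follows by induction on the number of shifts.
\end{proof}

For $a\in R$, the vectors $x_{c_j}$ with $a\in R(c_j)$ all agree on $E_a$. Let $\hat x$ be the vector on $E_R$ formed by these common values. Obtain $v$ from $\hat x$ by replacing it, for each $j$, with $u_j$ on the classes with index in $R(c_j)\cap S_{c_j'}$. Each class is replaced at most once. So $v$ is admissible, it is supported in $E_R$, and $v\ge q_0$. We show in three stages that $v$ spans $E_R$.

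First let $v(f)<\hat x(f)$. Then $f$ lies in the trace of the variant used in some step $j$. Apply Claim \ref{cl:abs} with $d=c_j'$ and with $n$ beyond the round of $j$. It shows that $u_j+q_n\le v$ spans $f$. By \ref{R3}, it is now enough to prove that $v':=\max\{v,\hat x\}$ spans $E_R$.

Second, let $e\in T:=E_R\cap S_\infty$, say $e\in E_a$ with $a\in R(c_j)$. Then $a\in S_\infty$. By \ref{i3}, for large $n$ the set $S_{d_n}$ contains $e$ and the trace of a variant of $c_j$ that does not satisfy $a$. By Claim \ref{cl:abs} with $d=d_n$, the vector $\overline{x_{c_j}}+q_n\le v'$ spans $e$. Thus $v'$ spans $T$.

Finally, let $e\in E_R$ be arbitrary. By Lemma \ref{l:variant}\ref{vc}, $\hat x+S_\infty$ spans $e$. By \ref{i2}, the set $E_R$ is skew to $S_\infty\cap E$ over $T$. Lemma \ref{l:skew}\ref{sa} therefore shows that $T+\hat x$ spans $e$, and hence so does $v'$.

So $R$ is a non-empty wave of the loose system $P'$, a contradiction.
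\end{proof}

\section{Proof of the key-lemma}\label{s:key}

Let $\mathcal C_0$ be the set of all conditions. Let $\mathcal C_{\alpha+1}$ consist of the members of $\mathcal C_\alpha$ that are settled for $\mathcal C_\alpha$, and take intersections at limit ordinals. The sequence is eventually constant, and Proposition \ref{p:abs} applies to its final value. We have to show that many conditions survive.

Write $\mu^\alpha$ for $\mu^{\mathcal C_\alpha}$. A condition $c$ \emph{decides} a finite set $F\subseteq E$ if $\mu^\alpha_{c'}(F)=\mu^\alpha_c(F)$ for all $c'\ge c$ and \emph{all} ordinals $\alpha$. If $c$ decides $F$, then so does every extension of $c$.

\begin{lem}\label{l:decide}
For every finite $F\subseteq E$, every condition has an extension that decides $F$.
\end{lem}
\begin{proof}
For a rational $p$, let $\alpha_p(c)$ be the least $\alpha$ with $\mu_c^\alpha(F)>p$, or $\infty$ if there is none. Since $\mu_c^\alpha(F)$ is non-decreasing in $\alpha$, the values $\alpha_p(c)$ determine it for all $\alpha$. Each $\alpha_p(c)$ is non-increasing in $c$. So every condition has an extension above which $\alpha_p$ is constant. Do this for the countably many $p$ in turn, and take an upper bound.
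\end{proof}

Call $c$ \emph{ripe} if it decides every finite subset of $S_c\cap E$. By induction on $\alpha$, a ripe condition belongs to every $\mathcal C_\alpha$. Proposition \ref{p:abs} gives $R(c)=\varnothing$, and in particular
\begin{equation}\label{e:ripe}
x_c\text{ satisfies }B_c\text{ for every ripe }c.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:key}]
Let $Q(\kappa)$ be the set of ripe conditions. Every condition has a ripe extension. Indeed, by Lemmas \ref{l:cond} and \ref{l:decide} we can extend a condition $c$ to one that decides all finite subsets of $S_c\cap E$; we repeat this $\omega$ times and take the upper bound from Lemma \ref{l:cond}. Hence $Q(\kappa)$ is non-empty and satisfies \ref{K1}. The upper bound that Lemma \ref{l:cond} gives for a sequence of ripe conditions is ripe, so \ref{K2} holds as well.

For \ref{K3}, let $c=(S,B,x)$ be ripe. Let $B'$ be the largest wave of $(P'/S)/\overline B$, with an independent witness $x'$. Then $(S,B\cup B',x+x')$ is a condition that extends $c$ and has the same first component, so it is ripe. By \eqref{e:ripe}, $x+x'$ satisfies $B\cup B'$.

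Put $B_1:=(B_0\setminus S)\cup B\cup B'$. In the original polymatroid $\rho$, the vector $x^*\rs(E\setminus S)$ is independent over $S$, because $S$ is $x^*$-closed. Also, $x+x'$ is independent over $S\cup E_{B_0}$. The sum of these vectors shows that $B_1$ is satisfiable in $P/S$. The system $(P'/S)/\overline{B\cup B'}$ is loose by Lemma \ref{l:waves}, and it arises from $(P/S)/\overline{B_1}$ by contracting $E_{B_0\cap S}$. Hence $(P/S)/\overline{B_1}$ is loose, and $P/S$ is promising.
\end{proof}

This completes the proofs of Theorem \ref{t:loose}, Corollary \ref{c:rado} and Theorem \ref{t:PC}.

\section{An application: Flows in networks of arbitrary size}\label{s:flow}

We first derive a real-valued version of K\"onig's theorem.

\begin{cor}\label{c:konig}
Let $G$ be any bipartite graph with vertex weights $w\colon V(G)\to[0,\infty)$. Then there are a function $x\colon E(G)\to[0,\infty)$ and a vertex cover $C$ such that
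\begin{itemize}
\item the sum of $x$ at each vertex $v$ is at most $w(v)$, with equality for $v\in C$;
\item $x$ vanishes on the edges with both ends in $C$.
\end{itemize}
\end{cor}
\begin{proof}
Let $A$ and $A'$ be the vertex classes. Let $E_a$ be the set of edges at $a\in A$, and let $\rho(U)$ be the total weight of the vertices in $A'$ that are incident with $U$. Take $x$ and $B$ from Corollary \ref{c:rado}. That $x\rs E_B$ spans $E_B$ means that every neighbour of $B$ is saturated by the edges coming from $B$. So $A\setminus B$ together with the neighbours of $B$ is the desired cover.
\end{proof}

The passage from networks to bipartite graphs uses the standard splitting construction; compare \cite{ABGPS}.

\begin{proof}[Proof of Theorem \ref{t:flow}]
We may discard the loops, the edges entering $s$ and the edges leaving $t$, giving them flow zero. Define a bipartite graph as follows. It has a vertex $e^L$ for every edge $e$ whose head is not $t$, and a vertex $e^R$ for every edge $e$ whose tail is not $s$. Both have weight $w(e)$. Join $e^L$ to $e^R$ whenever both exist, and join $e^L$ to $h^R$ whenever the head of $e$ is the tail of $h$.

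Take $x$ and $C$ from Corollary \ref{c:konig}. Write $x(e,h)$ for the value on an edge $e^Lh^R$ of the second kind. Write $\ell(e)$ for the value on $e^Le^R$, or $0$ if this edge does not exist. Put
\[ \operatorname{out}(e):=\sum_hx(e,h),\qquad \operatorname{in}(h):=\sum_ex(e,h), \]
except that $\operatorname{out}(e):=w(e)$ if the head of $e$ is $t$, and $\operatorname{in}(e):=w(e)$ if the tail of $e$ is $s$. Both $\operatorname{in}(e)$ and $\operatorname{out}(e)$ are at most $w(e)-\ell(e)$.

Let $X$ consist of $s$ and the heads of the edges $e$ with $e^L\notin C$. Then $t\notin X$. If the tail of $e$ lies in $X\setminus\{s\}$, then $e^R\in C$, since $C$ is a cover. If the head of $e$ lies outside $X\cup\{t\}$, then $e^L\in C$. This has the following consequences.
\begin{itemize}
\item If both ends of $e$ lie in $X$, then $\operatorname{out}(e)\le\operatorname{in}(e)$. If both lie outside $X$, then $\operatorname{in}(e)\le\operatorname{out}(e)$.
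\item If $e$ leaves $X$, then $\ell(e)=0$ and $\operatorname{in}(e)=\operatorname{out}(e)=w(e)$.
\item If $e$ enters $X$, then $\operatorname{in}(e)=\operatorname{out}(e)=0$. Indeed, one of $e^L,e^R$ is in $C$, and all its neighbours along edges of the second kind are in $C$ as well. Hence $\ell(e)=w(e)$.
\end{itemize}

Let $f:=w$ on the edges leaving $X$ and $f:=0$ on the edges entering $X$. Put $\theta(e):=1$ for the edges leaving $X$. For the edges $e$ inside $X$ we choose $\theta(e)\in[0,1]$ such that
\[ \theta(e)\operatorname{in}(e)=\sum_hx(e,h)\theta(h). \]
Such a choice exists by the Knaster--Tarski theorem: dividing the right-hand side by $\operatorname{in}(e)$, with $0/0:=0$, defines a monotone self-map of a product of copies of $[0,1]$. Let $f(e):=\theta(e)\operatorname{in}(e)$ for these edges. At a vertex $v\in X\setminus\{s\}$, the sum of $f$ over the ingoing edges and its sum over the outgoing edges both equal $\sum x(e,h)\theta(h)$, where $e$ enters $v$ and $h$ leaves $v$.

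On the edges with both ends outside $X$ we define $f$ in the same way with all directions reversed. Then $f$ is a flow, and it is orthogonal to the cut given by $X$.
\end{proof}

In Corollary \ref{c:rado} one of the two constraints is an arbitrary finitary polymatroid, while the other is given by a partition. The partition structure was used, for instance, in Lemma \ref{l:aug}, where it makes the loads converge. It is natural to ask whether it is needed.

\begin{quest}
Let $\rho_1$ and $\rho_2$ be finitary polymatroids on $E$. Is there always a common independent vector $x$ and a partition $E=E_1\sqcup E_2$ such that $x\rs E_i$ spans $E_i$ in $\rho_i$ for $i=1,2$?
\end{quest}

\end{document}
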